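\documentclass[amsmath,amssymb,twocolumn,prl]{revtex4}
\begin{document}

\title{Imperfection effects in random Pauli frames:\\
a square-root law for the fault-tolerance threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how static imperfections, and weak local
Hamiltonian noise in general, act on a stabilizer circuit run in random
Pauli frames. The errors may depend on the random gates themselves and
may involve a bath with unlimited memory. We prove that, apart from its
effect on the raw magic states, noise of amplitude $\lambda$ is exactly
equivalent to local stochastic Pauli errors. Their rate is at most
$16\lambda^2$ without crosstalk, and $O(\lambda^2)$ per coupled group
of gates with crosstalk. For computation by magic-state distillation,
the threshold amplitude for static imperfections is then at least a
fixed fraction of the threshold amplitude $\epsilon_r$ for random
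errors, for any number of qubits. Earlier bounds for this class of
noise were of order $\epsilon_r^2$ or smaller.
\end{abstract}

\maketitle

Quantum error correction allows arbitrarily long computations once the
noise is below a threshold. The theory is best developed for random
errors, where a rotation by a small angle $\epsilon$ causes a fault with
probability of order $\epsilon^2$. Real processors also have static
imperfections, such as detuned qubits, residual couplings and
miscalibrated gates. Their amplitudes can add coherently, so the
quantity to be kept below the threshold may be $\epsilon$ itself.

Terraneo and Shepelyansky \cite{TS} examined this danger for a map built
from repeated quantum wavelet transforms, with $n_q$ qubits and
$n_g=O(n_q^3)$ gates per iteration. Between gates they applied
$e^{i\phi}$, where $\phi=\sum_l(\eta_lZ_l+\mu_lX_lX_{l+1})$ on a ring,
$|\eta_l|\le\epsilon/2$ and $|\mu_l|\le\mu/2$. They also considered
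pseudo-static errors, in which each gate has fixed phase errors of size
at most $\epsilon/2$. From simulations and a heuristic argument they
obtained the number $t_f$ of iterations with fidelity above $0.9$, and
the threshold $\epsilon_s$ for static imperfections:
\begin{equation}
t_f=\frac{D}{\epsilon\,n_g\sqrt{n_q}},\qquad
\epsilon_s\approx\frac{D\,\epsilon_r^2}{C\sqrt{n_q}} .
\label{old}
\end{equation}
Here $p_0=\epsilon_r^2$ is the threshold probability for random errors,
$C\approx5$, and $D\approx4.5$ at $\mu=0$ or $D\approx2.1$ at
$\mu=\epsilon$. A random matrix theory of the fidelity decay was given
in \cite{FFS}.

Rigorous threshold theorems for Hamiltonian noise later removed the
dependence on $n_q$, but kept the square. They tolerate an amplitude of
order $p_0$ when each noise term acts within one gate \cite{TB,AGP}, and
of order $p_0^2$ when different gates are coupled in pairs \cite{AKP}.
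Positive thresholds for coherent errors have recently been proved for
topological and low-density parity-check codes \cite{TK,Han}. Those two
results need no randomization, but assume perfect syndrome measurement.

The usual remedy for coherent errors is to insert random Pauli gates
\cite{Knill,KAS,VK,WE}. This makes the noise a mixture of Pauli errors
\cite{WE}, even in the presence of a bath \cite{Winick,Kam}, provided
that the noise does not depend on which random gates were chosen.
Miscalibrated gates violate this condition. So does a static coupling
that acts during a pulse of finite length. For Markovian noise,
Ref.~\cite{WE} bounds the resulting correction by a term of first order
in its amplitude, which brings back the square in (\ref{old}). For
gate-dependent noise with a bath, Winick {\it et al.}\ \cite{Winick}
show by example that randomization can fail, and they bound what the
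bath learns about the frame. They obtain no reduction to stochastic
errors. Teleportation gives such a reduction for coherent errors of
pure $Z$ type \cite{Chang}.

Here we show that for stabilizer circuits the condition of gate
independence can be dropped. We obtain an exact reduction, together with
the bound on many simultaneous faults that threshold proofs require.

We consider circuits made of layers. In each layer the active qubits
are divided into {\it locations} of one or two qubits. A Clifford gate
$G_\ell$, possibly the identity, acts at each location $\ell$. A
one-qubit location may begin with a fresh qubit in $|0\rangle$ or in the
magic state $|A\rangle=(|0\rangle+e^{i\pi/4}|1\rangle)/\sqrt2$. It may
end with a $Z$ measurement, after which the qubit is removed. The layout
is fixed, but the gates may depend on the {\it record}, which consists
of the outcomes and coin tosses of earlier layers. A {\it wire} is the
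segment of a qubit line between consecutive layers. A fresh qubit also
has an entry wire, and an output qubit has an exit wire. A set of
locations {\it touches} a wire if it contains one of its ends. Each
location touches at most four wires.

The circuit is randomized as in \cite{Knill}. For each wire $w$ leaving
$\ell$ we draw an independent uniform $c_w\in\{1,X,Y,Z\}$ and execute
the dressed gate $\tilde G_\ell=(\bigotimes_wc_w)G_\ell$. The controller
tracks the Pauli frame by the rule
$\sigma_{\rm out}=(\bigotimes_wc_w)G_\ell\sigma_{\rm in}G_\ell^\dagger$.
It corrects each outcome for the frame before entering it in the record,
and the output is read in the final frame. The frame of a fresh
$|A\rangle$ is $1$. The frame of a fresh $|0\rangle$ is $Z^z$, with $z$ a
random bit. The $c_w$ and $z$ are not part of the record. No qubits or
layers are added.

During a layer, $0\le s\le1$, the qubits and an arbitrary bath evolve
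with the Hamiltonian
\begin{equation}
H(s)=\sum_\ell H_\ell(s)+H_B(s)+\sum_\alpha h_\alpha(s).
\label{model}
\end{equation}
Here $H_\ell$ generates $\tilde G_\ell$, and $H_B$ acts on the bath with
any strength. The {\it coupling sets} $\alpha$ form a fixed family of
sets of at most $k$ locations of the same layer, including all single
locations. The term $h_\alpha$ acts on the qubits of $\alpha$ and on the
bath, and it is an {\it arbitrary function of the dressed gates in}
$\alpha$. All terms may depend on the record. They have no other access
to the $c_w$, the $z$ or the uncorrected outcomes. We put
$\lambda_\alpha=\int_0^1\max\|h_\alpha(s)\|\,ds$, with the maximum taken
over dressed gates and records, and assume for every $\ell$ that
\begin{equation}
\sum_{\alpha\ni\ell}\lambda_\alpha\le\lambda,\qquad
\sum_{\alpha\ni\ell,\ |\alpha|>1}\lambda_\alpha\le\chi .
\label{strength}
\end{equation}
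Thus $\lambda$ is the total noise amplitude at a location and $\chi$ is
the part due to crosstalk. If the Pauli gate is a separate pulse, its
noise is counted in $\lambda$. Applying $e^{i\phi}$ after every layer,
with a pseudo-static error on every dressed gate, gives
$\lambda=3\epsilon/2+2\mu$.

We compare this with the ideal circuit driven by a {\it Pauli source}.
This is a separate quantum system which is told the record. Before each
layer it announces a classical label $P_w\in\{1,X,Y,Z\}$ for each
incoming wire, and $P_w$ is applied there. At the end it labels the exit
wires. For a magic input it supplies the qubit itself, possibly
imperfect, in place of a label. It has no other contact with the data.
A wire is {\it bad} if it has a label $P_w\ne1$. To {\it test} a magic
input means to measure it at entry in the basis
$\{|A\rangle,Z|A\rangle\}$, which gives its entry wire the label $1$ or
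$Z$. A random set $F$ is local stochastic with rate $p$ if
\begin{equation}
\Pr[S\subseteq F]\le p^{|S|}\quad\mbox{for every } S .
\label{ls}
\end{equation}

{\bf Theorem.} {\it For every circuit and noise as above there is a
Pauli source with the following property. The noisy circuit, averaged
over frames, and the ideal circuit driven by the source give exactly the
same joint state of the record and the output qubits. Moreover,
whichever magic inputs are tested:

(a) Each wire is bad with probability at most $4\lambda^2$.

(b) If $k\le2$, all bad wires are touched by a random set $F$ of
locations that is local stochastic with rate
\begin{equation}
p=16(\lambda^2+\chi).
\label{rateb}
\end{equation}

(c) For any $k$, all bad wires are touched by a random family $F$ of
coupling sets that is local stochastic with rate
\begin{equation}
p=(14k\lambda)^2 .
\label{ratec}
\end{equation}}

The proof is in Appendices A1 and A2. We regard each $c_w$ as the
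outcome of a fictitious teleportation along $w$. Noise that depends on
$c_w$ then becomes a fixed local operator on the Bell pairs used for
teleportation. It can be made to act before these pairs meet the data,
and a damaged pair can only produce a Pauli error \cite{BB}. Amplitudes
therefore interfere only until the pair is measured, after which they
are squared. The counterexample of \cite{Winick} is consistent with
this, since there the random gate acts on the bath with strength of
order one.

We first apply the theorem without error correction. Take any circuit of
Clifford gates and gates ${\rm diag}(1,e^{i\pi/4})$, and perform the
latter with magic states. If the resulting circuit has $N_w$ wires, its
mean fidelity obeys (Appendix A3)
\begin{equation}
f\ge1-4\lambda^2N_w .
\label{fid}
\end{equation}
For the wavelet map with static and pseudo-static errors,
$\mu\le\epsilon\le1/2$, this gives
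\begin{equation}
t_f\ge\frac{\rm const}{\epsilon^2\,n_q\,n_g\ln(1/\epsilon)} .
\label{tf}
\end{equation}
Up to the logarithm, the number of reliable gates is the square of that
in (\ref{old}). A gain of this kind was found in \cite{KAS} with ideal
Pauli pulses. Relation (\ref{tf}) holds when each pulse has its own
systematic error, as large as that of any other gate.

We now turn to the threshold. Suppose first that there are no magic
inputs, and that neither gates nor noise depend on the record, as in a
quantum memory decoded in software. Then the source receives no
information, and its labels can be drawn in advance. Every result for
circuit-level local stochastic Pauli noise applies unchanged, with the
rate (\ref{rateb}).

For universal computation we use encoded stabilizer operations and
magic-state distillation \cite{AGP,BK,AC}. Appendix A4 states the
properties required of such a scheme and shows that coherent errors in
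the raw magic states do no extra harm. If the scheme tolerates random
faults at rate $p_0=\epsilon_r^2$, it tolerates (\ref{model}) with
$k\le2$ whenever $16(\lambda^2+\chi)\le p_0$. Without crosstalk the
threshold amplitude therefore satisfies
\begin{equation}
\lambda_s\ge\sqrt{p_0}/4=\epsilon_r/4 .
\label{thr}
\end{equation}
With pair couplings of any range it is at least of order $p_0$. For
illustration, Ref.~\cite{AKP} quotes the amplitudes $10^{-5}$ and
$10^{-10}$ for these two cases. With $p_0=10^{-5}$ we get about
$8\times10^{-4}$ and $6\times10^{-7}$.

The term linear in $\chi$ appears only because one coupling can damage
two locations, as a random coupling would also do. Part (c) compares
static and random couplings on the same footing. If a scheme tolerates
random faults on the coupling sets at rate $p_0$, then
$\lambda_s\ge\sqrt{p_0}/(14k)$. The square root cannot be improved in
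the class (\ref{model}). Indeed, rotations $e^{\pm i\lambda P}$ with
random signs stored in the bath are independent Pauli errors of
probability $\sin^2\lambda$.

For the ring of \cite{TS} at $\mu=0$ we have $\chi=0$. At $\mu\ne0$ we
can use every second site and count the other sites as part of the bath,
so that again $\chi=0$. As in \cite{TS}, gates may join any two qubits.
Then (\ref{thr}) replaces the second relation in (\ref{old}) by
\begin{equation}
\epsilon_s\ge\epsilon_r/6\ \ (\mu=0),\qquad
\epsilon_s\ge\epsilon_r/14\ \ (\mu=\epsilon),
\label{ring}
\end{equation}
for all $n_q$, with static and pseudo-static errors present together.
For the values $\epsilon_r=10^{-2}$ and $n_q=10$ used in \cite{TS},
Eq.~(\ref{old}) gives $2.8\times10^{-5}$ and $1.3\times10^{-5}$, while
(\ref{ring}) gives $1.7\times10^{-3}$ and $7\times10^{-4}$. The tolerated
rate $\epsilon_s^2$ rises by a factor of about $3000$.

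These results concern randomized circuits, and we make no claim about
(\ref{old}) for circuits run in a fixed frame. The use of magic states
also matters. If a $Z$ rotation by a generic angle $\theta$ is dressed
directly, it is executed with angle $\pm\theta$ according to the frame.
The miscalibration $\pm\theta\to\pm(\theta+\epsilon)$ then survives the
average. Two other noise models are treated in Appendix A5, where we
also obtain a threshold linear in the gate infidelity.

\section{APPENDIX}
\section{A1}
We construct the Pauli source. Replacing a random Pauli operator by a
teleportation is a familiar step in cryptographic proofs, see
{\it e.g.}\ \cite{Broadbent}. Here it is used to absorb the gate
dependence of the noise.

Let $G_t$ be the product of the undressed gates of layer $t$, and let
$c$ be the product of its random Pauli operators. Let $R(s)$ be the
propagator of $\sum_\ell H_\ell$ from time $s$ to time $1$. The noisy
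layer equals $N_t(c)\,c\,G_t$, where $N_t(c)$ is generated by
\[
H_B+\sum_\alpha h'_\alpha(s,c),\qquad
h'_\alpha=R(s)h_\alpha R(s)^\dagger .
\]
Since $R(s)$ is a product over locations, $h'_\alpha$ has the same norm
as $h_\alpha$ and acts only on $\alpha$ and the bath. It depends only on
the $c_w$ of wires leaving $\alpha$.

Give each wire $w$ a {\it register}. For an entry wire this is the fresh
qubit. For any other wire it is a fictitious pair $(a_w,b_w)$ in the
state $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$. With
$|\Phi_P\rangle=(1\otimes P)|\Phi\rangle$, the teleportation identity is
\begin{equation}
{}_{da}\langle\Phi_c|\Phi_P\rangle_{ab}=\tfrac12\,P\,c^{\,T},
\label{tele}
\end{equation}
as a map from a qubit $d$ to $b$. Note that $c^{\,T}=\pm c$. Taking
$P=1$, we see that applying a uniform $c_w$ to $d$ is the same as
measuring $(d,a_w)$ in the Bell basis, calling the outcome $c_w$, and
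continuing with $b_w$ in place of $d$.

Layer $t$ is thus reproduced by $G_t$, then the Bell measurements, then
$N_t(c)$, and finally the $Z$ measurements. The Bell projectors $\Pi_c$
and the operator $N_t(c)$ act on different qubits. Hence we get the same
result if we first apply
\begin{equation}
\hat N_t=G_t^\dagger\Big(\sum_c\Pi_c\otimes N_t(c)\Big)G_t ,
\label{Nhat}
\end{equation}
then $G_t$, and then all measurements. The unitary $\hat N_t$ depends on
the record, but on no random Pauli operator or frame. It is generated by
$H_B+\sum_\alpha\hat h_\alpha$, where
\[
\hat h_\alpha=G_t^\dagger\Big(\sum_c\Pi_c\otimes h'_\alpha(s,c)\Big)G_t .
\]
The projectors of wires that do not leave $\alpha$ sum to the identity,
and the gates outside $\alpha$ cancel. Therefore
\begin{quote}
(L) $\hat h_\alpha$ acts only on the bath and on registers of wires
touched by $\alpha$, and
$\int_0^1\max\|\hat h_\alpha\|\,ds\le\lambda_\alpha$.
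\end{quote}

Next we change the order of operations. The Bell measurements of layer
$t$ act on qubits that entered layer $t$ and on the $a_w$ of wires
leaving it. The operator $\hat N_{t+1}$ acts on none of these, because
on an incoming wire it involves only $b_w$. It depends on the record up
to layer $t$, and this record does not involve the $c_w$ of layer $t$.
So these Bell measurements can be postponed until after $\hat N_{t+1}$.
A layer now consists of $\hat N_t$, the teleportations along the wires
from layer $t-1$, the gate $G_t$, and the $Z$ measurements.

In this order no noise acts on a register after it has joined the
circuit. From then on its qubits undergo only ideal Clifford gates and
Pauli measurements. Tracking a frame through such operations is
equivalent to undoing it at once, up to a relabeling of the raw
outcomes. We may therefore complete each teleportation by its usual
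Pauli correction, apply $Z^z$ to each fresh $|0\rangle$ qubit just after
$\hat N_t$, and forget the Bell outcomes and the bits $z$.

Consider one corrected teleportation, and write the state of everything
as $\sum_P|\Phi_P\rangle_{ab}|\psi_P\rangle$. Let $cPc=s(c,P)P$ with
$s(c,P)=\pm1$. By (\ref{tele}), outcome $c$ leaves the vector
$\pm\frac12\sum_Ps(c,P)P|\psi_P\rangle$. Since
$\frac14\sum_cs(c,P)s(c,P')=\delta_{PP'}$, forgetting $c$ leaves
\[
\sum_PP|\psi_P\rangle\langle\psi_P|P .
\]
This is the effect of measuring $(a,b)$ in the Bell basis and applying
the outcome $P$ to the data, as in \cite{BB}. Likewise, a forgotten
$Z^z$ amounts to measuring the fresh qubit in the $Z$ basis. The result
is an ideal $|0\rangle$ with label $1$ or $X$.

The source is now defined as follows. It holds the bath and all unused
registers. Before layer $t$ it applies $\hat N_t$ and hands over the
magic inputs of that layer. It measures the registers of the other
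incoming wires and announces the outcomes as labels. At the end it
measures the registers of the exit wires. This proves the equivalence.

\section{A2}
We prove (a)--(c). Purify the bath and the coins. Replace each
measurement, including the tests, by an isometry that stores its
outcome, and replace dependence on the record by quantum control. The
whole process is then an evolution under
$H_B+\sum_\alpha\hat h_\alpha$, interrupted by fixed isometries. Call its
final vector $\Psi$. Each register starts in the state with label $1$.
By (L), until it is measured it is affected only by terms that touch its
wire. Hence
\begin{quote}
($*$) a term of a Dyson expansion of $\Psi$ in which no $\hat h_\alpha$
touching $w$ acts has no component with $w$ bad.
\end{quote}

Fix a set $W$ of wires and an integer $m\ge1$. Let $E$ be the event that
the bad wires in $W$ cannot all be touched by fewer than $m$ coupling
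sets. Let $V$ be the sum of the $\hat h_\alpha$ that touch $W$. Expand
$\Psi$ in powers of $V$, keeping all other terms in the unperturbed
evolution. By ($*$), the projector on $E$ annihilates all orders below
$m$. The remainder is a time-ordered integral of $m$ factors $V$
separated by isometries. Therefore
\begin{equation}
\sqrt{\Pr[E]}\le\frac1{m!}\Big(\int\|V\|\,ds\Big)^m .
\label{dyson}
\end{equation}
For a single wire and $m=1$ the integral is at most $2\lambda$. This
proves (a).

For (c), let $F$ be a smallest family of coupling sets touching all bad
wires, with ties broken by a fixed rule. Fix a family $S$ with
$|S|=m\ge1$, and let $W$ be the set of wires it touches. If
$S\subseteq F$, then $E$ occurs, since otherwise $S$ could be replaced
in $F$ by a smaller family. The family $S$ involves at most $km$
locations, so the wires of $W$ end at no more than $5km$ locations. Thus
$\int\|V\|\,ds\le5km\lambda$. With $m!\ge(m/e)^m$, Eq.~(\ref{dyson})
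gives $\Pr[S\subseteq F]\le(5ek\lambda)^{2m}$. Since $5e<14$, this
proves (c).

For (b), view the locations as vertices and the wires as edges, adding a
leaf at the free end of each entry and exit wire. The parity of the
layer makes this graph bipartite. Let $F$ be a smallest vertex cover of
the bad wires. A leaf can be exchanged for its neighbour, so we may take
$F$ to consist of locations. K\"onig's theorem states that in a
bipartite graph a smallest vertex cover and a largest matching have the
same size. So there is a matching of bad wires with a separate edge at
each vertex of $F$. If $S\subseteq F$ and $|S|=m$, there is then a
matching $M$ of $m$ bad wires, one at each location of $S$. For fixed
$S$ there are at most $4^m$ candidates for $M$.

Fix one candidate. We bound its amplitude by the earliest-fault
expansion of \cite{AKP}. By ($*$), only Dyson terms in which every wire
of $M$ is touched contribute. In each such term, mark the factors
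$\hat h_\alpha$ that touch some wire of $M$ for the first time. Fix the
marked factors and their times, and sum over all other factors. Between
marks this gives the evolution in which the terms touching a still
untouched wire of $M$ are switched off. That evolution is an isometry.

Since $M$ is a matching and $k\le2$, each $\alpha$ touches at most two
wires of $M$. The marks therefore divide $M$ into blocks of one or two
wires that are first touched together. For a given partition, and a
given $\alpha$ for each block, integration over the times in all orders
contributes at most $\prod\lambda_\alpha$. The sum over $\alpha$ gives
a weight at most $2\lambda$ to a single wire. To a pair it gives the
weight $\nu_{ww'}$, the sum of $\lambda_\alpha$ over sets touching both
wires. Such a set has two locations, so $\sum_{w'}\nu_{ww'}\le2\chi$.

Let $K(M)$ be the sum over partitions of the product of these weights.
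We have shown that $\Pr[M\mbox{ all bad}]\le K(M)^2$. Separating the
block of one wire $w$ gives
\[
K(M)\le2\lambda K(M\setminus w)+\sum_{w'}\nu_{ww'}K(M\setminus\{w,w'\}).
\]
By induction $K(M)\le x^m$, where $x$ is the larger root of
$x^2=2\lambda x+2\chi$. From $2\lambda x\le2\lambda^2+x^2/2$ we get
$x^2\le4(\lambda^2+\chi)$. Hence
$\Pr[S\subseteq F]\le4^mx^{2m}\le[16(\lambda^2+\chi)]^m$, which is (b).

\section{A3}
We derive (\ref{fid}) and (\ref{tf}). Each gate
${\rm diag}(1,e^{i\pi/4})$ is performed by the following standard steps
\cite{BK}. Prepare $|A\rangle$. After that layer toss a coin, and on
heads apply the Clifford gate $(X+Y)/\sqrt2$, whose eigenvectors are
$|A\rangle$ and $Z|A\rangle$. Apply a controlled-not from the data to
this qubit and measure it. On outcome $1$ apply ${\rm diag}(1,i)$ to the
data.

Let there be $N_A$ magic inputs. By the theorem we may use the Pauli
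source. Modify the process so that the labels are announced but not
applied. The two processes coincide on the branch with no bad wire. By
(a), their outputs differ by at most $4\lambda^2(N_w-N_A)$ in trace
distance.

Now replace the magic inputs by perfect ones, from the last to the
first. When input $j$ is reached, all later ones are already perfect.
What the source does after supplying $j$ then has no effect on the
output, and we may switch it off. The coin of input $j$ is now used
nowhere else, so averaging over it is the same as testing that input.
By (\ref{dyson}), applied to the single layer in which it is prepared,
the test fails with probability at most $\lambda^2$, whatever the
earlier state of the source. The replacement thus changes the output by
at most $\lambda^2$. After all replacements the circuit is ideal, and
(\ref{fid}) follows.

The wavelet circuit of \cite{TS} consists of Toffoli gates and one- and
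two-qubit gates. Each can be approximated within $\epsilon^2$ by
$O(\ln(1/\epsilon))$ gates of our set \cite{Selinger}. We run one gate
per layer, with the random Pauli pulses applied in parallel on all
qubits. Then $t$ iterations have $N_w=O(t\,n_qn_g\ln(1/\epsilon))$ wires,
and the approximation error is at most $t\,n_g\epsilon^2$. With
$\lambda\le7\epsilon/2$, this gives (\ref{tf}).

\section{A4}
We prove the threshold statement for universal computation. The logical
circuit ${\cal C}_0$ is a stabilizer circuit containing $B$ distillation
blocks. Each raw magic input is idle until one block consumes it. Each
block outputs one qubit, and the computation is ideal if all these
outputs are $|A\rangle$. The physical circuit ${\cal C}$ encodes the raw
inputs and simulates ${\cal C}_0$. We say that the scheme {\it tolerates
rate} $p_0$ if, for every $\delta>0$, these circuits can be chosen with
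the following properties for all sources obeying (\ref{ls}) with
$p\le p_0$.

(i) ${\cal C}$ driven by the source is equivalent to ${\cal C}_0$ driven
by a second source. The second source runs the first, passes on its
magic qubits, and computes logical labels classically, step by step. Let
$g_i$ be the logical label produced by the encoder of input $i$.

(ii) With probability at least $1-\delta$, all logical labels after the
encoders are trivial.

(iii) Each block has a family ${\cal G}$ of correctable sets of inputs.
The ideal block outputs $|A\rangle$ with certainty if all its inputs
outside a set in ${\cal G}$ are $|A\rangle$. When the inputs of the block
are tested, call input $i$ spoiled if it fails the test or $g_i\ne1$.
The spoiled set lies in ${\cal G}$ with probability at least $1-\delta$.

These properties concern random Pauli errors only. They are the usual
steps of the analysis for concatenated codes with distillation
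\cite{AGP,BK,AC}. Property (i) expresses the propagation of Pauli errors
through Clifford gadgets. The probabilities in (ii) and (iii) are
bounded by summing (\ref{ls}) over harmful sets of faults.

Assume that the rate given by the theorem is at most $p_0$. We must show
that the computation works although no input is actually tested. By (i),
pass to ${\cal C}_0$. Let ${\cal P}$ be the process in which the logical
labels after the encoders are not applied. By (ii), it differs from the
true process by at most $\delta$, with or without tests. Purify
${\cal P}$, and fix a block.

When the block starts, its input $i$ has undergone only $g_i$. Measuring
it at that moment in the basis $\{g_i|A\rangle,g_iZ|A\rangle\}$ is
therefore equivalent to testing it at entry. By (ii) and (iii), the
component of the state whose spoiled set is outside ${\cal G}$ has
squared norm at most $2\delta$. The rest is a superposition of states on
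each of which the block outputs $|A\rangle$. By linearity, the component
with output $Z|A\rangle$ has norm at most $\sqrt{2\delta}$.

Swapping this output with a perfect $|A\rangle$ thus changes the state
vector by at most $2\sqrt{2\delta}$. We make the swaps from the last
block to the first, so that each estimate is used in the unmodified
process. The result is the ideal computation. The error in the output
distribution is therefore at most $\delta+2B\sqrt{2\delta}$. It suffices
to take $\delta$ of order $B^{-2}$, so a polylogarithmic overhead remains
polylogarithmic.

\section{A5}
The same argument covers two other models.

First, let each dressed gate be followed by an arbitrary channel on its
own $d\le4$ levels. The channel may depend on that gate and has process
infidelity at most $r$. Choose Kraus operators such that only the first
has nonzero trace. Its trace can be taken real, and it is at least
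$d\sqrt{1-r}$. The corresponding isometry $V_\ell$ and the trivial one
$V_\ell^0=1\otimes|0\rangle$ satisfy
\[
\|V_\ell-V_\ell^0\|^2\le\|V_\ell-V_\ell^0\|_2^2
\le2d(1-\sqrt{1-r})\le8r .
\]
The construction (\ref{Nhat}) applies to these isometries and preserves
this bound on the operator norm. For each wire of a matching, with ends
$\ell$ and $\ell'$, expand the two factors in $\Psi$ as
\[
V_{\ell'}V_\ell=V^0_{\ell'}V^0_\ell+(V_{\ell'}-V^0_{\ell'})V^0_\ell
+V_{\ell'}(V_\ell-V^0_\ell),
\]
where intermediate operators are left in place and a leaf contributes
the identity. The first term leaves the wire good. Hence a matching of
$m$ wires is bad with amplitude at most $(2\sqrt{8r})^m$, and (b) holds
with $p=128\,r$. An infidelity $r\le p_0/128$ is thus tolerated for
arbitrary gate-dependent coherent errors. Bounding the diamond distance
by $O(\sqrt r)$ would give only $r=O(p_0^2)$.

Second, suppose that every term of the noise, including $H_B$, may depend
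on all the gates executed. We then perform the teleportations of A1
physically. Each location prepares the Bell pairs of its outgoing wires,
applies $G_\ell$ and makes the Bell measurements, and all these steps are
noisy. No random gate is executed, and the frames come from raw outcomes
kept in the classical memory. The ideal operations of a layer form a
product over locations, each acting on registers of its own wires. In
the interaction picture the noise therefore has property (L), and on an
incoming wire it involves only $b_w$. The rest of A1 and A2 is
unchanged. The theorem holds with $\lambda$ and $\chi$ now counting the
noise of the bounded number of elementary operations at a location. At
a constant cost in qubits and time, the square-root law thus holds even
if the bath knows the whole executed circuit.

\end{document}
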